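\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lang}{\mathrm L}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\Wf}{W_{\mathrm{fin}}}
\newcommand{\Wh}{\widehat W}
\newcommand{\Res}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Positionality from finite to arbitrary arenas:\\ an exact completeness result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohlmann and Skrzypczak proved a completeness result: if an objective is positional over finite arenas, is prefix-independent and has a neutral letter, then it is equivalent over finite arenas to an objective which is positional over arbitrary arenas. We determine what remains true without the last two hypotheses.

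The neutral letter can be dropped. Prefix-independence cannot, even over three letters and with four residuals. For an arbitrary objective which is positional over finite arenas, we prove that the conclusion holds if and only if its finitary residuals are well ordered and it satisfies a stability condition on finite graphs. In that case there is a least equivalent positional objective, which we describe explicitly. Finally, under the original hypotheses, we extend the completeness result from positionality to every finite memory bound.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Games.}
Two players, Eve and Adam, move a token forever in an \emph{arena}, a directed graph whose edges carry letters from an at most countable set $C$. Eve wins if the resulting word lies in a given \emph{objective} $W\subseteq C^\omega$. The objective is \emph{positional} over a class of arenas if, in each of them, one strategy that looks only at the current vertex wins from all the vertices from which Eve can win.

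\paragraph{Finite and arbitrary arenas.}
The class of arenas matters. Parity objectives are positional over all arenas~\cite{EJ91}. Mean-payoff objectives are positional over finite arenas~\cite{EM79}, but most of their variants fail to be so over infinite ones~\cite{OS26}. Ohlmann and Skrzypczak showed that such failures can often be repaired. They call two objectives \emph{finitely equivalent}, written $W\equiv W'$, if they have the same winner in all finite games. Their completeness result~\cite{OS26} states that if $W$ is positional over finite arenas, is prefix-independent and has a weakly neutral letter, then $W\equiv W'$ for some prefix-independent $W'\subseteq W$ which is positional over arbitrary arenas.

Both extra hypotheses are used in their proof. The neutral letter is needed to turn finite graphs into monotone ones, a step known as \emph{structuration}~\cite{Ohl21,CFGO22,Ohl23}. Prefix-independence is needed to glue these monotone graphs together.

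\paragraph{Residuals.}
Without prefix-independence, the residuals $u^{-1}W=\{w\mid uw\in W\}$ come into play. Their order under inclusion governs the memory of safety objectives~\cite{CFH14}. Bouyer, Casares, Randour and Vandenhove~\cite{BCRV24} isolated two necessary conditions for positionality: this order is total, and repeating a word which improves the residual is winning (\emph{progress consistency}). Casares and Ohlmann~\cite{CO26} use well-ordered residuals, and an infinitary form of progress consistency, to treat closed and open objectives.

\paragraph{Recent developments.}
For $\omega$-regular objectives, nothing needs repairing: positionality~\cite{CO26} and memory~\cite{CO25b} are the same over finite and arbitrary arenas. Sun~\cite{Sun26} proved, without neutral letters, that countable unions of prefix-independent positional $\mathbf\Pi^0_3$ objectives are positional. That theorem assumes positionality over arbitrary arenas to begin with. To our knowledge, the completeness result has not been extended beyond its original hypotheses.

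\subsection{Contributions}

\paragraph{An exact completeness result.}
Call a set of words \emph{finitary} if it consists of the labels of all infinite paths from some vertex of a finite graph. As in~\cite{OS26}, let $\Wf$ be the union of the finitary subsets of $W$. The \emph{finitary residuals} of $W$ are the elements of
\[
\Res=\{u^{-1}\Wf\mid u\in C^*\},
\]
which we order by inclusion. A \emph{transition} is a triple $(r,c,r')\in\Res\times C\times\Res$ with $r'\subseteq c^{-1}r$. It is \emph{slack} if it remains a transition after strictly increasing $r'$ or strictly decreasing $r$. The \emph{completion} $\Wh$ is obtained by adding to $\Wf$ the labels of all infinite sequences of consecutive transitions which start in $\Wf$ and contain infinitely many slack ones.

A \emph{labelling} of a graph $G$ is a map $\lambda\colon V(G)\to\Res$ which sends edges to transitions. An edge is slack if its image is. We say that $W$ is \emph{stable} if the following holds for every finite graph $G$, labelling $\lambda$, vertex $v$, and $r\in\Res$ with $\lambda(v)\subseteq r$:
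\begin{quote}
if all infinite paths from $v$ with finitely many slack edges have their label in $r$, then all infinite paths from $v$ have their label in $r$.
\end{quote}

\begin{theorem}\label{thm:main}
Let $W\subseteq C^\omega$ be any objective which is positional over finite arenas. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an objective $W'\equiv W$ which is positional over arbitrary arenas.
\item[(ii)] $\Res$ is well founded and $W$ is stable.
\item[(iii)] $\Wh\equiv W$ and $\Wh$ is positional over arbitrary arenas.
\end{enumerate}
In this case, $\Wh$ is included in every $W'$ as in (i).
\end{theorem}

Condition (ii) is automatic for prefix-independent objectives. We thus obtain the full conclusion of~\cite{OS26} with no neutral letter.

\begin{corollary}\label{cor:pi}
If $W$ is prefix-independent and positional over finite arenas, then the prefix-independent objective $\Wf\subseteq W$ is finitely equivalent to $W$ and positional over arbitrary arenas.
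\end{corollary}

Stability is also automatic when the opponent has simple strategies.

\begin{corollary}\label{cor:lasso}
Let $W$ be positional over finite arenas. Assume that every finitary set which is not included in $W$ contains an ultimately periodic word outside $W$. (This holds if $W$ is closed, or if its complement is positional over finite arenas.) Then $W$ is finitely equivalent to an objective which is positional over arbitrary arenas if and only if $\Res$ is well founded.
\end{corollary}

In general, each half of (ii) can fail while the other holds (Section~\ref{sec:examples}). So the unconditional completeness statement is false. We also show that the inclusion $W'\subseteq W$ may be impossible when (i) holds.

\paragraph{Memory.}
The result of~\cite{OS26} is the case $k=1$ of our second theorem.

\begin{theorem}\label{thm:memory}
Let $k\ge1$, and let $W$ be a prefix-independent objective with a weakly neutral letter. If $W$ has memory at most $k$ over finite arenas, then $\Wf\equiv W$ and $\Wf$ has memory at most $k$ over arbitrary arenas.
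\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and states a finite structuration result, which is proved in Appendix~\ref{app}. Section~\ref{sec:positional} shows that the completion is positional. Section~\ref{sec:lift} proves Theorem~\ref{thm:main} and its corollaries, and gives the counterexamples. Section~\ref{sec:memory} proves Theorem~\ref{thm:memory}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
A \emph{graph} $G$ has a set of vertices $V(G)$ and a set of edges $v\re{c}v'$ with $c\in C$. Every vertex is required to have an outgoing edge. The graph is \emph{finite} if it has finitely many vertices and edges. We write $\lang(G,v)$ for the set of labels of infinite paths from $v$. A \emph{morphism} is a map on vertices which sends edges to edges with the same letter.

\paragraph{Games.}
An \emph{arena} $A$ is a graph in which each vertex belongs to Eve or to Adam. A \emph{strategy} is a graph $S$ with a morphism $\pi\colon S\to A$ such that, whenever $\pi(s)$ belongs to Adam, each edge leaving $\pi(s)$ is the image of an edge leaving $s$. It \emph{wins $W$ from $v$} if $\lang(S,s)\subseteq W$ for some $s\in\pi^{-1}(v)$. It has \emph{memory at most $k$} if $|\pi^{-1}(v)|\le k$ for all $v$.

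An objective has \emph{memory at most $k$} over a class of arenas if each arena of the class has a strategy with memory at most $k$ that wins from all vertices from which some strategy wins. It is \emph{positional} if this holds for $k=1$. A positional strategy can be taken to select exactly one edge at each vertex of Eve. We write $W\equiv W'$ if, in every finite arena, Eve wins $W$ and $W'$ from the same vertices.

An objective is \emph{prefix-independent} if $c^{-1}W=W$ for all $c\in C$. For such objectives, restricting an arena to Eve's winning region shows that our notions of positionality and finite equivalence agree with those of~\cite{OS26}. A letter $\eps$ is \emph{weakly neutral} if $w_0w_1\dots\in W\iff\eps w_0\eps w_1\dots\in W$ for all non-empty finite words $w_0,w_1,\dots$

\paragraph{Finitary sets.}
There are countably many finitary sets, and they are closed in $C^\omega$ by K\"onig's lemma. If $K$ is finitary then so is $uK$ for $u\in C^*$.

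\begin{lemma}\label{lem:basic}
Let $W$ and $W'$ be objectives.
\begin{enumerate}
\item[(a)] If $W\equiv W'$, then $W$ and $W'$ have the same finitary subsets. The converse holds if both are positional over finite arenas.
\item[(b)] Let $r=u^{-1}\Wf$. A finitary set $K$ is included in $r$ if and only if $uK\subseteq W$. Moreover, $r$ is the union of its subsets of the form $c\,\lang(G,v)$ with $c\in C$ and $G$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A finite graph can be seen as an arena owned by Adam. Conversely, a positional strategy in a finite arena is a finite graph.

(b) The first statement holds because $uK$ is finitary. If $cw\in r$, then $ucw\in\lang(G,g)\subseteq W$ for some finite $G$. Let $v$ be the vertex reached after $uc$ on a path from $g$ labelled $ucw$. Then $cw\in c\,\lang(G,v)\subseteq r$.
\end{proof}

\paragraph{Structuration.}
Given a preorder $\ge$ on $V(G)$, let $G^\ge$ be the graph on $V(G)$ with an edge $v\re{c}v'$ whenever $v\ge p\re{c}p'\ge v'$ for some edge $p\re{c}p'$ of $G$. A graph with a total order $\ge$ is \emph{monotone} if $G^\ge=G$. For prefix-independent objectives with a weakly neutral letter, the next statement is due to Ohlmann~\cite{Ohl21}; see also~\cite{CFGO22}. We prove the general case in Appendix~\ref{app}.

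\begin{proposition}[Finite structuration]\label{prop:struct}
Let $W$ be positional over finite arenas and let $G$ be a finite graph. There is a total order $\ge$ on $V(G)$ such that for all $u\in C^*$ and $v\in V(G)$,
\[
u\,\lang(G,v)\subseteq W\quad\text{implies}\quad u\,\lang(G^\ge,v)\subseteq W.
\]
\end{proposition}

By Lemma~\ref{lem:basic}(b), this says that $\lang(G,v)\subseteq r$ implies $\lang(G^\ge,v)\subseteq r$ for all $r\in\Res$. Items (b) and (c) below are the finitary versions of the two conditions of~\cite{BCRV24}.

\begin{lemma}\label{lem:residuals}
Let $W$ be positional over finite arenas.
\begin{enumerate}
\item[(a)] $\Wf$ is the union of the sets $\lang(G,v)\subseteq W$ with $G$ finite and monotone.
\item[(b)] $\Res$ is totally ordered.
\item[(c)] If $s\in\Res$ and $y\in C^+$ satisfy $s\subsetneq y^{-1}s$, then $y^\omega\in s$.
\end{enumerate}
\end{lemma}

\begin{proof}
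Item (a) is immediate from Proposition~\ref{prop:struct}.

(b) Suppose that $r$ and $r'$ are incomparable. By Lemma~\ref{lem:basic}(b), some finite graph $G$ has vertices $v,v'$ such that $\lang(G,v)$ is included in $r$ but not in $r'$, and $\lang(G,v')$ is included in $r'$ but not in $r$. Order $G$ by Proposition~\ref{prop:struct}, with $v\ge v'$ say. Then $\lang(G,v')\subseteq\lang(G^\ge,v)\subseteq r$, a contradiction.

(c) Take a finite $G$ and a vertex $h$ with $\lang(G,h)$ included in $y^{-1}s$ but not in $s$. Add a fresh path labelled $y$ from a new vertex $g$ to $h$, so that $\lang(G,g)\subseteq s$, and order the resulting graph. As in (b), $g\ge h$ is impossible. Hence $h>g$, and $y^\omega\in\lang(G^\ge,g)\subseteq s$.
\end{proof}

\paragraph{Automata.}
An \emph{ordered automaton} is a countable totally ordered set of states with an order-preserving map $q\mapsto q\cdot c$ for each letter $c$. We extend this action to finite words. A \emph{transition} is a triple $(q,c,q')$ with $q'\le q\cdot c$. It is \emph{tight} if
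\begin{equation}\label{eq:tight}
q'=q\cdot c\qquad\text{and}\qquad p\cdot c<q'\ \text{ for all }p<q,
\end{equation}
and \emph{slack} otherwise. The automaton also comes with a set of \emph{accepting} transitions, which must contain all slack ones. A \emph{run} is an infinite sequence of consecutive transitions. It is accepting if infinitely many of them are. We write $\Acc(q)$ for the set of labels of accepting runs from $q$. Note that $p\le q$ implies $\Acc(p)\subseteq\Acc(q)$, and that $\Acc(q\cdot c)=c^{-1}\Acc(q)$.

We use two kinds of ordered automata. A finite monotone graph $G$ gives an automaton on $V(G)\cup\{\bot\}$, with $\bot$ least. Here $v\cdot c$ is the greatest $c$-successor of $v$, or $\bot$ if there is none, and $\bot\cdot c=\bot$. All transitions are accepting except the tight transitions $(\bot,c,\bot)$. Then $\Acc(v)=\lang(G,v)$ and $\Acc(\bot)=\emptyset$.

If $W$ is positional over finite arenas, then $\Res$ is an ordered automaton with $r\cdot c=c^{-1}r$, in which we let exactly the slack transitions be accepting. For $r\in\Res$, put $\widehat r=r\cup\Acc(r)$. The completion $\Wh$ is $\widehat r$ for $r=\Wf$, and
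\begin{equation}\label{eq:hat}
s\subseteq r\ \Longrightarrow\ \widehat s\subseteq\widehat r,\qquad\qquad u^{-1}\widehat r=\widehat{r\cdot u}.
\end{equation}

\section{Positionality of the completion}\label{sec:positional}

This section proves the following statement, which does not require stability.

\begin{proposition}\label{prop:positional}
If $W$ is positional over finite arenas and $\Res$ is well founded, then $\Wh$ is positional over arbitrary arenas.
\end{proposition}

We follow the method of signatures~\cite{EJ91,Wal96,Ohl23}: we well-order the histories of winning strategies, and let Eve play at each vertex as she does after the least history ending there. Our signatures have unbounded length. Such signatures also appear in~\cite{COV24}, and Sun~\cite[Lemma~3.4]{Sun26} controls them by requiring certain entries to decrease. Here a decreasing subsequence is extracted from an accepting run (Lemma~\ref{lem:descent}).

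\subsection{Signatures}

Fix an arena $A$. For each vertex from which Eve wins $\Wh$, unfold a winning strategy into a tree. Let $T$ be the disjoint union of these trees, with its morphism $\pi\colon T\to A$. Every node counts as its own descendant. For a node $t$, let $u(t)$ be the label of the path from its root to $t$, let $|t|$ be the length of this path, and put $\rho(t)=\Wf\cdot u(t)\in\Res$.

Let $Q$ be the disjoint union of the automaton $\Res$ and of the automata of all finite monotone graphs, up to isomorphism. This is a countable set. Fix a well-order on $Q$ which extends the order of each automaton, and a state $\bot$ as above. By Lemma~\ref{lem:residuals}(a),
\begin{equation}\label{eq:cover}
\text{each }w\in\Wh\text{ belongs to }\Acc(q)\text{ for some }q\in Q\text{ with }\Acc(q)\subseteq\Wh.
\end{equation}

\paragraph{Tokens.}
Enumerate $\N\times Q$ as $(d_j,q_j)_{j\in\N}$, with repetitions, so that $d_j\le j$. Token $j$ is put on the state $q_j$ at depth $d_j$ and then moves deterministically. Formally, for $|t|\ge d_j$, write $u(t)=uu'$ with $|u|=d_j$ and let
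\[
\sigma_j(t)=\begin{cases}q_j\cdot u'&\text{if }u\,\Acc(q_j)\subseteq\Wh,\\ \bot&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:hat},
\begin{equation}\label{eq:sound}
\Acc(\sigma_j(t))\subseteq u(t)^{-1}\Wh=\widehat{\rho(t)}.
\end{equation}
An edge $t\re{c}t'$ with $|t|\ge d_j$ satisfies $\sigma_j(t')=\sigma_j(t)\cdot c$. We call it \emph{$j$-accepting} if the transition $(\sigma_j(t),c,\sigma_j(t'))$ is accepting.

\paragraph{Anchors.}
The \emph{anchors} of $t$ are nodes $a_0,\dots,a_\ell=t$ on the path to $t$, defined as follows. The node $a_0$ is the root. If $a_j\ne t$, then $a_{j+1}$ is the first node strictly after $a_j$ such that the path from $a_{j+1}$ to $t$ has no $j$-accepting edge. This node exists, since $t$ qualifies. We have $|a_j|\ge j\ge d_j$, so $\sigma_j$ is defined on all descendants of $a_j$, and its values there lie in a single automaton.

The \emph{signature} of $t$ is
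\[
\sig(t)=\big(\rho(t),\ a_0,\ \sigma_0(t),\ a_1,\ \sigma_1(t),\ \dots,\ \sigma_{\ell-1}(t),\ a_\ell\big).
\]
It determines $t$. Fix a well-order on the nodes of $T$ in order to compare anchors. We compare signatures by their first differing entry, and we declare a proper prefix to be \emph{greater} than its extensions. This is a total order.

\begin{lemma}\label{lem:descent}
Let $a_0,a_1,\dots$ be an infinite sequence of nodes, each finite prefix of which begins the sequence of anchors of some node. There are indices $j_1<j_2<\dots$ with the following property. For every $i$ and every node $t$ whose anchors begin with $a_0,\dots,a_{j_{i+1}}$, the states $\sigma_{j_i}(t)$ and $\sigma_{j_{i+1}}(t)$ lie in the same automaton and $\sigma_{j_{i+1}}(t)<\sigma_{j_i}(t)$.
\end{lemma}

\begin{proof}
The nodes $a_j$ lie on an infinite path $z_0\re{c_0}z_1\re{c_1}\dots$ from a root. This path has no $j$-accepting edge after $a_{j+1}$. Indeed, such an edge would come before some $a_{j'}$ with $j'>j+1$, contradicting the definition of $a_{j+1}$ for a node whose anchors begin with $a_0,\dots,a_{j'}$.

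The label of the path is in $\Wh$. By~\eqref{eq:cover}, it has an accepting run through states $p_0,p_1,\dots$ with $\Acc(p_0)\subseteq\Wh$. Then $c_0\dots c_{n-1}\Acc(p_n)\subseteq\Wh$ for all $n$. So a token $j$ with $(d_j,q_j)=(n,p_n)$ satisfies $\sigma_j(z_n)=p_n$, and $\sigma_j(z_m)\ge p_m$ for all $m\ge n$. All the tokens that we choose are of this form.

Choose $j_1$ for the pair $(0,p_0)$, and suppose that $j=j_i$ has been chosen. The run is accepting, whereas the path has no $j$-accepting edge after $a_{j+1}$. Hence $p_m<\sigma_j(z_m)$ for some $m\ge|a_{j+1}|$. Choose $j'=j_{i+1}$ for the pair $(m,p_m)$. Then $j'\ge m\ge j+1$.

Let the anchors of $t$ begin with $a_0,\dots,a_{j'}$. Since $|a_{j'}|\ge m\ge|a_{j+1}|$, the node $z_m$ lies between $a_{j+1}$ and $t$. So no edge from $z_m$ to $t$ is $j$-accepting, and token $j$ takes only tight transitions there. By~\eqref{eq:tight}, the strict inequality $\sigma_{j'}(z_m)<\sigma_j(z_m)$ persists up to $t$.
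\end{proof}

\begin{lemma}\label{lem:wf}
The signatures are well ordered.
\end{lemma}

\begin{proof}
Consider an infinite strictly decreasing sequence of signatures. Suppose that from some point on they share their first $i$ entries. At most one of these has length exactly $i$, and the next entries of the others form a non-increasing sequence in a well-order. So eventually they share their first $i+1$ entries.

We obtain an infinite limit sequence $(r,a_0,e_0,a_1,e_1,\dots)$, all of whose finite prefixes are prefixes of signatures. Lemma~\ref{lem:descent} gives $e_{j_1}>e_{j_2}>\dots$ in $Q$, which is impossible.
\end{proof}

\subsection{A positional strategy}

\begin{lemma}\label{lem:jumps}
Let $t_n\re{c_n}t'_n$, for $n\in\N$, be edges of $T$ such that $\rho(t_0)\subseteq\Wf$ and $\sig(t_{n+1})\le\sig(t'_n)$ for all $n$. Then $c_0c_1\dots\in\Wh$.
\end{lemma}

\begin{proof}
Assume that $c_0c_1\dots\notin\Wh$. Since $\rho(t_{n+1})\subseteq\rho(t'_n)=\rho(t_n)\cdot c_n$, the states $\rho(t_n)$ form a run of $\Res$. By~\eqref{eq:hat},
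\begin{equation}\label{eq:losing}
c_nc_{n+1}\dots\notin\widehat{\rho(t_n)}\qquad\text{for all }n.
\end{equation}

\begin{claim}
There are nodes $a_0,a_1,\dots$ such that for each $j$ and all large enough $n$, the anchors of $t_n$ and of $t'_n$ begin with $a_0,\dots,a_j$, and $\sig(t'_n)$ and $\sig(t_{n+1})$ agree up to and including the entry $a_j$.
\end{claim}

\begin{proof}[Proof of the claim]
By~\eqref{eq:losing}, the run $(\rho(t_n))_n$ has finitely many slack transitions, so eventually $\rho(t_{n+1})=\rho(t'_n)$. From then on the root of $t_{n+1}$ is at most the root of $t'_n$, which is the root of $t_n$. The roots therefore stabilise. This gives the case $j=0$.

Assume the statement for $j$, and consider only large $n$. The node $t'_n$ is a strict descendant of $a_j$, so its signature continues after $a_j$. The same holds for $t_{n+1}$, because $\sig(t_{n+1})\le\sig(t'_n)$ and proper prefixes are greater. Comparing the next entries gives
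\[
\sigma_j(t_{n+1})\le\sigma_j(t'_n)=\sigma_j(t_n)\cdot c_n .
\]
All these states lie in one automaton, so the states $\sigma_j(t_n)$ form a run. By~\eqref{eq:sound} and~\eqref{eq:losing}, this run is not accepting. Eventually its transitions are all non-accepting, and hence tight.

From then on, $\sigma_j(t_{n+1})=\sigma_j(t'_n)$ and the edge $t_n\re{c_n}t'_n$ is not $j$-accepting. As $t_n\ne a_j$, the latter fact implies that $t_n$ and $t'_n$ have the same anchor of index $j+1$. The former implies that the anchor of index $j+1$ of $t_{n+1}$ is at most that of $t'_n$. So these anchors stabilise to some $a_{j+1}$.
\end{proof}

Apply Lemma~\ref{lem:descent} to $a_0,a_1,\dots$ to obtain $j_1<j_2<\dots$. Choose $m_1<m_2<\dots$ such that the claim holds for $j=j_i+1$ and all $n\ge m_i$. For $m_i\le n<m_{i+1}$, put $p_n=\sigma_{j_i}(t_n)$. For these $n$ we have $\sigma_{j_i}(t_{n+1})=\sigma_{j_i}(t'_n)=p_n\cdot c_n$. Hence $p_{n+1}=p_n\cdot c_n$ if $n+1<m_{i+1}$, and by Lemma~\ref{lem:descent},
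\[
p_{n+1}=\sigma_{j_{i+1}}(t_{n+1})<\sigma_{j_i}(t_{n+1})=p_n\cdot c_n\qquad\text{if }n+1=m_{i+1}.
\]
Thus $(p_n)_{n\ge m_1}$ is a run with infinitely many slack transitions, so it is accepting. This contradicts~\eqref{eq:sound} and~\eqref{eq:losing} at $n=m_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positional}]
For $v\in\pi(T)$, let $\mu(v)$ be the node of $\pi^{-1}(v)$ with least signature, which exists by Lemma~\ref{lem:wf}. If $v$ belongs to Eve, let her select the image of an edge leaving $\mu(v)$.

Consider a play $v_0\re{c_0}v_1\re{c_1}\dots$ of this positional strategy from a winning vertex. By induction it stays in $\pi(T)$, and each $t_n=\mu(v_n)$ has an edge $t_n\re{c_n}t'_n$ with $\pi(t'_n)=v_{n+1}$. By minimality, $\sig(t_{n+1})\le\sig(t'_n)$. Some root is mapped to $v_0$, so $\rho(t_0)\subseteq\Wf$. By Lemma~\ref{lem:jumps}, the play is winning.
\end{proof}

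\section{From finite to arbitrary arenas}\label{sec:lift}

In Sections~\ref{sec:necessary} and~\ref{sec:complete}, $W$ is positional over finite arenas.

\subsection{Necessary conditions}\label{sec:necessary}

The arenas in the next proof adapt the usual tests on residuals~\cite{BCRV24,CO26}, with finitary sets as witnesses.

\begin{lemma}\label{lem:necessary}
If $W'\equiv W$ is positional over arbitrary arenas, then $\Res$ is well founded, $\Wh\subseteq W'$, and $W$ is stable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, $\Wf\subseteq W'$, and a finitary set $K$ satisfies $K\subseteq u^{-1}\Wf$ if and only if $uK\subseteq W'$. All finitary witnesses below are taken of the form $K=c\,\lang(G,v)$. An \emph{exit to $K$} is an edge labelled $c$ to the vertex $v$ of a fresh copy of $G$ owned by Adam. An \emph{entry $u$ to $x$} is the first vertex of a fresh path labelled $u$ ending in $x$. If $u$ is empty, it is $x$ itself.

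\emph{Well-foundedness.} Suppose that $r_0\supsetneq r_1\supsetneq\dots$ with $r_i=u_i^{-1}\Wf$. Choose finitary sets $K_i\subseteq r_i$ with $K_i\not\subseteq r_{i+1}$. Take a vertex $x$ of Eve with an entry $u_i$ and an exit to $K_i$ for each $i$. Eve wins $W'$ from every entry. But a positional strategy which selects the exit to $K_i$ loses from the entry $u_{i+1}$, a contradiction.

\emph{Inclusion.} Let $w=c_0c_1\dots$ have a run $r_0=\Wf,r_1,\dots$ with infinitely many slack transitions. We may assume that $r_{n+1}\subsetneq r_n\cdot c_n$ infinitely often. Otherwise, for infinitely many $n\ge1$ there is $s\subsetneq r_n$ with $r_{n+1}\subseteq s\cdot c_n$. Replacing $r_n$ by $s$ at infinitely many pairwise non-consecutive such positions gives a run as required.

Cutting this run after each strict inclusion, we get $w=y_0y_1\dots$ with $y_i\in C^+$, and residuals $s_i=u_i^{-1}\Wf$ such that $u_0$ is empty and $s_{i+1}\subsetneq s_i\cdot y_i$. Choose finitary sets $K_{i+1}\subseteq s_i\cdot y_i$ with $K_{i+1}\not\subseteq s_{i+1}$.

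Take vertices $x_0,x_1,\dots$ of Eve, with a path labelled $y_i$ from $x_i$ to $x_{i+1}$. Give $x_i$ an entry $u_i$ and, if $i\ge1$, an exit to $K_i$. From the entry $u_i$, Eve wins $W'$ by moving to $x_{i+1}$ and exiting there. Consider a positional strategy which wins from all entries. It does not exit at $x_i$, since $u_iK_i\not\subseteq W'$. From $x_0$ it therefore produces $w$, and so $w\in W'$.

\emph{Stability.} Let $G,\lambda,v$ and $r=u^{-1}\Wf$ satisfy the premise of stability. A path from $v$ with infinitely many slack edges has its label in $\Acc(\lambda(v))\subseteq\widehat r$, and the other paths have their labels in $r$. Hence $u\,\lang(G,v)\subseteq\Wh\subseteq W'$, which gives $\lang(G,v)\subseteq r$.
\end{proof}

\subsection{A completeness result}\label{sec:complete}

It remains to see that, under condition (ii), the words added by the completion create no new finitary subset.

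\begin{lemma}\label{lem:conservative}
Assume that $\Res$ is well founded and $W$ is stable. For every finite graph $G$, vertex $v$ and $r\in\Res$, if $\lang(G,v)\subseteq\widehat r$ then $\lang(G,v)\subseteq r$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of $G$. Consider an infinite path from $v$ which uses some edge of $G$ only finitely often. The edges that it uses infinitely often form a smaller graph $H$. Its label is $uw$, where $u$ labels a path from $v$ to some $v'\in V(H)$ and $w\in\lang(H,v')$. We have $\lang(H,v')\subseteq\widehat{r\cdot u}$ by~\eqref{eq:hat}, so $uw\in r$ by induction.

This settles two cases. If every infinite path from $v$ is of this kind, we are done. If some labelling $\lambda$ with $\lambda(v)\subseteq r$ has a slack edge, then every path with finitely many slack edges is of this kind, and stability applies. So we may assume that $G$ is strongly connected and that
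\begin{equation}\label{eq:alltight}
\text{every labelling $\lambda$ with $\lambda(v)\subseteq r$ is \emph{tight}, that is, has no slack edge.}
\end{equation}

For a vertex $x$ and $s\in\Res$, define
\[
\lambda_{x,s}(y)=\min\{s\cdot u\mid u\text{ labels a possibly empty path from $x$ to $y$}\}.
\]
This is a labelling. Let $\kappa=\lambda_{v,r}$. Then $\kappa(v)\subseteq r$, so $\kappa$ is tight. Also $\kappa(v)=r\cdot u$ for the label $u$ of some path from $v$ to $v$, so $\lang(G,v)\subseteq\widehat{\kappa(v)}$. If $s\subseteq\kappa(x)$, then $\lambda_{x,s}(v)\subseteq\kappa(v)$ because $\kappa$ is tight, so $\lambda_{x,s}$ is tight by~\eqref{eq:alltight}.

Suppose for a contradiction that $\lang(G,v)\not\subseteq\kappa(v)$.

\begin{claim}
There is an infinite path $v=x_0\re{c_0}x_1\re{c_1}\dots$ such that:
\begin{enumerate}
\item[(A)] for every finitary $K\subseteq\kappa(v)$, the word $c_0c_1\dots$ is not in $K$;
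\item[(B)] for every $n\in\N$ and $s\in\Res$, if $s\subseteq\kappa(x_n)$ then there is a tight labelling $\lambda$ with $s\cdot c_n\dots c_{m-1}=\lambda(x_m)$ for all large $m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
There are countably many requirements, one for each $K$ and one for each pair $(n,s)$. It suffices to show that each of them can be secured by a finite extension of any given finite path from $v$.

For $K$, first return to $v$, and let $u$ be the label read so far. By tightness $\kappa(v)\cdot u=\kappa(v)$, so $u\,\lang(G,v)\not\subseteq K$. As $K$ is closed, some finite extension has no continuation with label in $K$.

For $(n,s)$, first extend the path to a length $\ell\ge n$. If $s\subseteq\kappa(x_n)$, then $s'=s\cdot c_n\dots c_{\ell-1}\subseteq\kappa(x_\ell)$, so $\lambda=\lambda_{x_\ell,s'}$ is tight. Append a path attaining the minimum in the definition of $\lambda(x_\ell)$. The required equality holds at its end, and it persists because $\lambda$ is tight.
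\end{proof}

By (A) and Lemma~\ref{lem:basic}(b), $c_0c_1\dots\notin\kappa(v)$. So this word has a run $r_0=\kappa(v),r_1,\dots$ with infinitely many slack transitions. We have $r_n\subseteq\kappa(x_n)$ for all $n$. Let $\lambda_n$ be given by (B) for the pair $(n,r_n)$, and let $x$ be a vertex which the path visits infinitely often. From $r_{n+1}\subseteq r_n\cdot c_n$ we get $\lambda_{n+1}(x)\subseteq\lambda_n(x)$. By well-foundedness, there is $N$ such that $\lambda_n(x)=\lambda_N(x)$ for all $n\ge N$.

For all large $n$ we have $r_n\subseteq r_N\cdot c_N\dots c_{n-1}=\lambda_N(x_n)$. If this inclusion were strict, then~\eqref{eq:tight} would give $r_n\cdot c_n\dots c_{m-1}\subsetneq\lambda_N(x_m)$ for all $m\ge n$, and hence $\lambda_n(x)\subsetneq\lambda_N(x)$. So $r_n=\lambda_N(x_n)$ for all large $n$. Since $\lambda_N$ is tight, the run has only finitely many slack transitions, a contradiction. Therefore $\lang(G,v)\subseteq\kappa(v)\subseteq r$.
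\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} gives the implication from (i) to (ii) and the last sentence of the theorem. Assume (ii). By Proposition~\ref{prop:positional}, $\Wh$ is positional over arbitrary arenas. By Lemma~\ref{lem:conservative} with $r=\Wf$, it has the same finitary subsets as $W$. Hence $\Wh\equiv W$ by Lemma~\ref{lem:basic}(a), which proves (iii). Finally, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
By Lemma~\ref{lem:basic}(b) and prefix-independence, $\Res=\{\Wf\}$. So $\Wf$ is prefix-independent and there is no slack transition. Thus (ii) holds and $\Wh=\Wf$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lasso}]
We show that $W$ is stable. Let $G,\lambda,v$ and $r=u^{-1}\Wf$ satisfy the premise of stability, and suppose that $\lang(G,v)\not\subseteq r$. Then $u\,\lang(G,v)\not\subseteq W$, so $\lang(G,v)$ contains an ultimately periodic word $w\notin r$. As $G$ is finite, $w$ labels an ultimately periodic path from $v$. By the premise, the cycle of this path has a slack edge $x\re{c}x'$.

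Suppose that $\lambda(x')\subsetneq\lambda(x)\cdot c$. Put $s=\lambda(x')$, and let $y$ be the label of the cycle read from $x'$ and ending with this edge. Otherwise there is $s\subsetneq\lambda(x)$ with $\lambda(x')\subseteq s\cdot c$, and we let $y$ be the label of the cycle read from $x$ and starting with this edge. In both cases $s\subsetneq s\cdot y$, and $w=w'y^\omega$ with $s\subseteq r\cdot w'$. Lemma~\ref{lem:residuals}(c) gives $w\in r$, a contradiction.

For the two special cases, consider a finite graph with a path whose label is outside $W$. If $W$ is closed, a suitable finite prefix of this path extends to an ultimately periodic path with label outside $W$. If the complement of $W$ is positional over finite arenas, give all vertices to Eve and take a positional strategy for the complement.
\end{proof}

\subsection{A few examples}\label{sec:examples}

\paragraph{Non-decreasing sequences.}
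Let $C=\N\cup\{\eps\}$. Let $W_n$ consist of the words in which the letters other than $\eps$ form a finite or infinite non-decreasing sequence of numbers $\ge n$. The objective $W=W_0$ is closed, and $\eps$ is neutral for it.

It is positional over finite arenas. Indeed, let $M$ exceed all numbers in the arena. For a winning vertex $v$, let $f(v)$ be the greatest $n\le M$ such that Eve wins $W_n$ from $v$. Call an edge $v\re{c}v'$ good if $v'$ is winning and either $c=\eps$ and $f(v)\le f(v')$, or $f(v)\le c\le f(v')$. At a winning vertex, all of Adam's edges are good, and Eve has a good edge. Selecting good edges wins.

By the proof of Corollary~\ref{cor:lasso}, $W$ is stable. However, the residuals $n^{-1}\Wf$ are strictly decreasing in $n$, as the words $n^\omega$ show. So no objective finitely equivalent to $W$ is positional over arbitrary arenas.

\paragraph{An unstable objective.}
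Let $C=\{a,b,c\}$. Let $X_1$ be the set of words which have infinitely many $a$'s, and an $a$ between any two $c$'s. Let $X_0\subseteq X_1$ consist of those with no $c$ before the first $a$. Let $s_i$ be the set of words of $X_i$ in which the gaps between consecutive $a$'s are bounded. Define
\[
W=s_1\cup\{a,b\}^*b^\omega .
\]

\begin{proposition}\label{prop:unstable}
The objective $W$ is positional over finite arenas and has four finitary residuals, but no objective finitely equivalent to $W$ is positional over arbitrary arenas.
\end{proposition}

\begin{proof}
The words of $X_1$ in which every factor of a given length $n\ge 1$ contains an $a$ form a finitary set, and so does each single word of $\{a,b\}^*b^\omega$. Hence $W=\Wf$. The residuals are $\emptyset\subsetneq s_0\subsetneq s_1\subsetneq W$, with the following action.
\[
\begin{array}{c|cccc}
 &\emptyset&s_0&s_1&W\\\hline
a&\emptyset&s_1&s_1&W\\
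b&\emptyset&s_0&s_1&W\\
c&\emptyset&\emptyset&s_0&s_0
\end{array}
\]
Take a single vertex with an $a$-loop and a $b$-loop, and label it $s_0$. The $a$-loop is slack and the $b$-loop is tight. Paths with finitely many slack edges have their labels in $\{a,b\}^*b^\omega\subseteq W$, but $abab^2ab^3\dots\notin W$. So $W$ is not stable. By Theorem~\ref{thm:main}, it only remains to prove positionality over finite arenas.

Fix a finite arena. Let $Z_0\subseteq Z_1$ be Eve's winning regions for $X_0$ and $X_1$. From $Z_0$, she can force the play to follow $b$-edges inside $Z_0$ and then an $a$-edge into $Z_1$. From $Z_1\setminus Z_0$, she can force it to follow $b$-edges inside $Z_1\setminus Z_0$ and then either an $a$-edge into $Z_1$ or an edge into $Z_0$. These are two reachability games on disjoint sets of vertices. Attractor strategies for them combine into a positional strategy on $Z_1$ which produces an $a$ at least once in every $|Z_1|$ steps. It wins $s_i$ from $Z_i$.

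Let $Z_2\supseteq Z_1$ be the winning region for $W$. Choose a maximal set $Z$ with $Z_1\subseteq Z\subseteq Z_2$ to which this strategy extends positionally, so that its plays stay in $Z$ and win $W$. Suppose that $D=Z_2\setminus Z$ is non-empty. Call an edge from $D$ an \emph{escape} if it is an $a$- or $b$-edge into $Z$, or a $c$-edge into $Z_0$. A play is winning if it reads a word of $\{a,b\}^*$, takes an escape, and then follows our strategy.

A winning strategy from $D$ uses only $a$- and $b$-edges inside $D$ until it takes an escape. By maximality of $Z$, no vertex of Eve in $D$ has an escape, and each vertex of Adam in $D$ has an edge which is not an escape. So the $a$- and $b$-edges inside $D$ form an arena in which Eve wins $W$ from every vertex.

In this arena there is a vertex from which Eve wins either the safety objective $\{b^\omega\}$ or the B\"uchi objective ``infinitely many $a$'s''. Otherwise, by determinacy of these two games, Adam could force from every vertex both an occurrence of $a$ and an arbitrarily long block of $b$'s. By alternating the two, he would produce a word outside $W$.

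Both objectives have positional winning strategies which stay in their winning regions. In a finite arena, such a strategy for the B\"uchi objective has no cycle of $b$-edges, so its gaps are bounded. In either case we can add a non-empty winning region to $Z$, a contradiction. Hence $Z=Z_2$.
\end{proof}

The part of Lemma~\ref{lem:necessary} that establishes stability uses only a finitely branching arena. So no objective finitely equivalent to this $W$ is positional even over finitely branching arenas.

\paragraph{A completion which adds words.}
Consider the objective $s_1$ from the previous example. The attractor argument above shows that $s_1$ is positional over finite arenas and that $s_1\equiv X_1$. With transfinite attractors, it also shows that $X_1$ is positional over arbitrary arenas. So $s_1$ satisfies condition (i) of Theorem~\ref{thm:main}. The run which moves to $s_0$ and stays there shows that the completion of $s_1$ contains $abab^2ab^3\dots\notin s_1$. Hence no objective as in (i) is included in $s_1$.

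\section{Memory}\label{sec:memory}

We now prove Theorem~\ref{thm:memory}. Throughout this section, $W$ is prefix-independent, has a weakly neutral letter $\eps$, and has memory at most $k$ over finite arenas. A strategy with finite memory in a finite arena is a finite graph, so $\Wf\equiv W$. By Lemma~\ref{lem:basic}(b), $\Wf$ is prefix-independent. Call a strategy $S$ \emph{good} if it has memory at most $k$ and $\lang(S,s)\subseteq\Wf$ for all its vertices $s$.

We do not use structuration. Instead, we summarise part of an arbitrary arena by a finite one.

\begin{lemma}\label{lem:local}
If Eve wins $\Wf$ from some vertex of an arena $A$, then $A$ has a non-empty good strategy.
\end{lemma}

\begin{proof}
Unfold a winning strategy into a tree. There are a node and a finitary set $K\subseteq W$ such that all infinite paths from the root through this node have their labels in $K$. Otherwise, since these sets $K$ are closed and countably many, we could leave them one after the other and build a path with label outside $\Wf$.

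Let $\mathcal K$ be the set of non-empty residuals of $K$. It is finite. Its members are closed, they are included in $W$, and they use only a finite set $C_0$ of letters. The \emph{type} of a vertex $v$ of $A$ is
\[
\tau(v)=\{q\in\mathcal K\mid\text{Eve wins $q$ from }v\}.
\]
The set $B=\{v\mid\tau(v)\ne\emptyset\}$ is non-empty by the first paragraph. The \emph{profile} of $v\in B$ consists of its owner and of the set of pairs $(c,\tau(v'))$ such that $v\re{c}v'$, $c\in C_0$ and $v'\in B$. If $q\in\tau(v)$, then $c^{-1}q\in\tau(v')$ holds for some edge $v\re{c}v'$ when $v$ is Eve's, and for every such edge when $v$ is Adam's. All edges with this property contribute a pair to the profile.

Define a finite arena $F$ whose vertices are the types and the profiles of the vertices in $B$. Types belong to Adam, and profiles belong to the owner that they record. For each $v\in B$ there is an $\eps$-edge from $\tau(v)$ to the profile of $v$. For each pair $(c,\tau')$ in a profile there is a $c$-edge from this profile to $\tau'$.

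Eve wins $W$ in $F$ from every type. She picks a member $q$ of this type, and ensures that after a play labelled $\eps c_0\dots\eps c_n$ the current type contains $(c_0\dots c_n)^{-1}q$. Since $q$ is closed, $c_0c_1\dots\in q\subseteq W$, and so $\eps c_0\eps c_1\dots\in W$.

Let $S_F$ be a strategy in $F$ with memory at most $k$ which wins from all types. By prefix-independence, we may keep only its vertices $s$ with $\lang(S_F,s)\subseteq W$. Let $H$ be the finite graph on the vertices of $S_F$ which lie over types, with $s\re{c}s'$ whenever $S_F$ has a path $s\re{\eps}s''\re{c}s'$. By neutrality, $\lang(H,s)\subseteq W$, and hence $\lang(H,s)\subseteq\Wf$, for all $s$.

Let $S$ have as vertices the pairs $(v,s)$ with $v\in B$ and $s\in V(H)$ over $\tau(v)$. Put $(v,s)\re{c}(v',s')$ if $v\re{c}v'$ in $A$ and $s\re{c}s'$ in $H$. Given $(v,s)$, the $\eps$-edge to the profile of $v$ lifts to an edge from $s$ in $S_F$. If $v$ is Adam's, each edge leaving $v$ is then matched by an edge of $S_F$. If $v$ is Eve's, the edge chosen by $S_F$ is matched by an edge leaving $v$. So $S$ is a strategy in $A$. It has memory at most $k$ and a morphism to $H$, so it is good.
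\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
By prefix-independence, we may restrict to an arena $A$ in which Eve wins $\Wf$ from every vertex. We build a good strategy in transfinitely many stages, taking unions at limits. Each stage adds new vertices over parts of $A$ that are not yet covered, and adds only edges which start in these new vertices.

Let $Z\ne V(A)$ be the set covered so far. Suppose that some $v\notin Z$ is Eve's and has an edge into $Z$, or is Adam's and has all its edges into $Z$. Then we add one vertex over $v$, and lift its edges into $Z$ arbitrarily.

Otherwise $V(A)\setminus Z$ induces an arena in which only Adam has lost edges, so Eve still wins there. We add the good strategy given by Lemma~\ref{lem:local} for this arena, and lift Adam's edges into $Z$ arbitrarily.

Eventually all of $A$ is covered, with memory at most $k$. Along an infinite path of the resulting strategy, the stage never increases. The path therefore ends up in a single strategy given by Lemma~\ref{lem:local}, and its label is in $\Wf$ by prefix-independence.
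\end{proof}

\section{Conclusion}

Among the objectives which are positional over finite arenas, we have characterised those that can be made positional over all arenas without changing the winner of any finite game. There are exactly two obstructions, a descending chain of finitary residuals and a failure of stability. Neither arises for prefix-independent objectives. When both are absent, the completion is the least solution.

\paragraph{Open questions.}
Our result on memory is less general than our result on positionality. For $k\ge2$, we do not know whether the neutral letter can be removed from Theorem~\ref{thm:memory}. The proof in Appendix~\ref{app} does not extend, and neutral edges are known to affect memory~\cite{CO25a}. We also have no analogue of Theorem~\ref{thm:main} for $k\ge2$. Finally, it would be interesting to know what replaces well-foundedness if one only asks for positionality over finitely branching arenas.

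\appendix

\section{Proof of the finite structuration result}\label{app}

The proof in~\cite{Ohl21,CFGO22,OS26} compares two vertices by letting Eve choose between them along neutral edges. We let her choose between two outgoing edges instead. This works when the two vertices are not adjacent, and we reduce to that case by a product with a complete loopless graph. Treating non-adjacent vertices first, in several copies of the arena, is also a step in Sun's work on infinite arenas~\cite[Section~4]{Sun26}.

Let $W$ be positional over finite arenas. Given a finite graph $G$ and $I\subseteq V(G)$, call a preorder $\ge$ on $V(G)$ \emph{$I$-safe} if $\lang(G^\ge,v)\subseteq W$ for all $v\in I$.

\begin{lemma}\label{lem:two}
Let $\ge$ be $I$-safe, and let $x\ne y$ be vertices such that no edge of $G^\ge$, loops included, has both endpoints in $\{x,y\}$. Then one of the two preorders generated by adding $x\ge y$ or $y\ge x$ is $I$-safe.
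\end{lemma}

\begin{proof}
Let $H=G^\ge$ and $J=\{v\mid\lang(H,v)\subseteq W\}$. The set $J$ contains $I$ and is downward closed. We build a finite arena from $H$, whose vertices are all given to Adam. For each edge $e$ leaving $x$ and each edge $f$ leaving $y$, add a vertex $[e,f]$ of Eve. Its outgoing edges copy the letter and the target of $e$ and of $f$. For each edge $z\re{c}z'$ of $H$ with $z'\in\{x,y\}$, add edges $z\re{c}[e,f]$ for all $e$ and $f$.

Eve wins from every vertex of $J$. After an edge $z\re{c}[e,f]$, she copies $e$ if $z\re{c}x$ is an edge of $H$, and she copies $f$ otherwise. The play then has the label of a path of $H$ from the same vertex. In the same way, if $x\in J$ or $y\in J$, she wins from every $[e,f]$.

Fix a positional strategy which wins from all winning vertices. Either for every $f$ there is $e$ such that it copies $f$ at $[e,f]$, or there is $f$ such that it copies $e$ at $[e,f]$ for every $e$. The second case implies the first with $x$ and $y$ exchanged. So assume that for every $f$ it copies $f$ at some vertex $[e_f,f]$.

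Let $\ge'$ be generated by adding $x\ge y$. Thus $p\ge'p'$ means that $p\ge p'$, or that $p\ge x$ and $y\ge p'$. Consider a path of $G^{\ge'}$ from $v\in I$ labelled $c_0c_1\dots$. There are edges $p_n\re{c_n}p'_n$ of $G$ with $v\ge'p_0$ and $p'_n\ge'p_{n+1}$. Define
\[
(z'_n,z_{n+1})=\begin{cases}(p_{n+1},p_{n+1})&\text{if }p'_n\ge p_{n+1},\\(x,y)&\text{otherwise.}\end{cases}
\]
Put $z_0=v$ if $v\ge p_0$. Otherwise put $z_0=y$, and note that then $v\ge x$, so $x\in J$. In all cases $z_n\ge p_n$ and $p'_n\ge z'_n$, so $z_n\re{c_n}z'_n$ is an edge of $H$. These edges form a path, except for some jumps from $x$ to $y$.

At each jump, let $f$ be the edge $y\re{c_{n+1}}z'_{n+1}$ which follows it. Replace the two edges around the jump by
\[
z_n\re{c_n}[e_f,f]\re{c_{n+1}}z'_{n+1}.
\]
These replacements do not overlap, because $H$ has no edge from $y$ to $x$. If $v\not\ge p_0$, start from $[e_f,f]$ instead of $y$, where $f$ is the first edge. We obtain a play of the positional strategy from a winning vertex, labelled $c_0c_1\dots$. So this word is in $W$.
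\end{proof}

\begin{lemma}\label{lem:total}
If $G$ is finite and $\lang(G,v)\subseteq W$ for all $v\in I$, then $G$ has an $I$-safe total order.
\end{lemma}

\begin{proof}
Let $N=|V(G)|!+1$. Define a graph $G_N$ on $V(G)\times\{1,\dots,N\}$, with edges $(v,i)\re{c}(v',j)$ whenever $v\re{c}v'$ in $G$ and $i\ne j$. Call the sets $V(G)\times\{i\}$ \emph{fibres}, and let $I_N=I\times\{1,\dots,N\}$. Equality is an $I_N$-safe preorder on $G_N$.

Choose a maximal $I_N$-safe preorder $\succeq$ among those which relate only vertices of the same fibre. The graph $G_N^\succeq$ has no edge inside a fibre. By Lemma~\ref{lem:two} and maximality, $\succeq$ is total on each fibre. Breaking ties, choose for each $i$ a total order $\ge_i$ on $V(G)$ such that $v\ge_iv'$ implies $(v,i)\succeq(v',i)$.

By the choice of $N$, there are $i\ne j$ for which $\ge_i$ and $\ge_j$ are the same order $\ge$. An edge $v\re{c}v'$ of $G^\ge$ gives edges $(v,i)\re{c}(v',j)$ and $(v,j)\re{c}(v',i)$ of $G_N^\succeq$. So every path of $G^\ge$ lifts to $G_N^\succeq$ by alternating between these two fibres. Hence $\ge$ is $I$-safe.
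\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:struct}]
Suppose that each of the finitely many total orders $\ge$ on $V(G)$ fails for some pair $(u,v)$, meaning that $u\,\lang(G,v)\subseteq W$ but $u\,\lang(G^\ge,v)\not\subseteq W$. Choose one such pair for each order. For each chosen pair, add to $G$ a fresh path labelled $u$ ending in $v$, and let $I$ be the set of first vertices of these paths. Lemma~\ref{lem:total} gives an $I$-safe total order on the enlarged graph. Its restriction to $V(G)$ fails for none of the chosen pairs, a contradiction.
\end{proof}

\end{document}
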